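\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mz}{\mathfrak{z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Span}{Span}

\title{Flags of ideals and Ricci-flat metrics\\ on nilpotent Lie groups}
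\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that nilpotent Lie groups of dimension $\leq7$ and two-step nilpotent Lie groups attached to graphs carry left-invariant Ricci-flat pseudoriemannian metrics. The metric can be taken to be nonflat unless the Lie algebra is abelian, the Heisenberg algebra $\mh_3$, or $\mh_3\oplus\R$.

The proof rests on the choice of a flag of ideals. It uses no classification, no nice bases and no computer calculations.
\end{abstract}

\section*{Introduction}

A homogeneous Riemannian manifold with zero Ricci tensor is flat~\cite{AK}. In indefinite signature this fails, and nilpotent Lie groups provide many counterexamples. Conti, del Barco and Rossi~\cite{CBR} asked whether a Ricci-flat metric exists on every nilpotent Lie algebra. They obtained a positive answer for nilpotent Lie algebras of dimension $\leq6$, for those of dimension $7$ with a nice basis, and for those attached to graphs. In the first two cases they also found a nonflat Ricci-flat metric, except on abelian Lie algebras, the three-dimensional Heisenberg algebra $\mh_3$, and $\mh_3\oplus\R$.

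Their low-dimensional argument goes through the classification of nice Lie algebras. The maximal ones are determined, and tables give a suitable involution of the basis for each; nonflatness requires further tables of planes. Conti~\cite{Conti} later extended the existence statement to all nilpotent Lie algebras of dimension $\leq7$ and all nice ones of dimension $\leq9$. His proof applies criteria based on gradings and filtrations to the classification lists, case by case, with a computer program.

In this paper we prove the above results of~\cite{CBR} directly, with the nice hypothesis removed (Corollary~\ref{cor:graphs} and Theorem~\ref{thm:main}). In particular we recover Conti's theorem in dimension $7$, and add nonflatness to it.

The idea is to look for a flag of ideals $\g_1\subset\dots\subset\g_n=\g$ such that $\g_i$ commutes with $\g_{n+1-i}$. Any metric with $\g_i^\perp=\g_{n-i}$ is then Ricci-flat, for reasons of triangularity. Such a flag exists as soon as its lower half has large centralizers. In dimension $\leq7$ the lower half has at most three terms, and our construction can only fail when $\g$ acts on $\g_3$ as the full algebra of strictly triangular $3\times3$ matrices. That action determines everything one needs to write down a Ricci-flat metric, so a single computation completes the proof. Nonflatness comes from letting the metric degenerate, which produces a pole in the curvature.

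Some of the ingredients have close precedents. Proposition~\ref{prop:ricciflat} is essentially the mechanism behind the filtration theorem of~\cite{Conti}, with the numerical weights discarded. If the flag is spanned by a nice basis, its hypothesis implies that $i\mapsto n+1-i$ is an arrow-breaking involution in the sense of~\cite{CBR}. The bound on the center in Proposition~\ref{prop:center}, and its application to graphs, come from~\cite[Section 3]{CBR}, where the nice case is treated; a further existence result for large center, due to Yan and Deng, is reported in the introduction of~\cite{Conti}. The metric of Lemma~\ref{lemma:triangular} generalizes one found in~\cite[Section 5]{CBR} on the Lie algebra \texttt{64321:5}, and the four-dimensional metric at the end of our proof also appears there. Controlling curvature by shrinking one direction is a classical device, see~\cite{Milnor}. Our contribution is the construction of the flags from centralizers, the reduction of the remaining cases to one, and the nonflatness criterion of Proposition~\ref{prop:nonflat}. None of the cited results is used in the proofs.

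We do not discuss the parabolic nilradicals of~\cite{CBR} or the results of~\cite{Conti} in dimensions $8$ and $9$.

\section{Commuting flags}

This section introduces the flags we need and a way of constructing them.

Throughout, $\g$ is a real nilpotent Lie algebra of dimension $n$ with center $\mz$. The centralizer of an ideal $\ma$ is again an ideal, denoted by $C(\ma)$. We use two consequences of Engel's theorem. If $\ma\subset\mb$ are ideals, there are ideals of every intermediate dimension between them; if moreover $\dim\mb/\ma=1$, then $[\g,\mb]\subset\ma$.

\begin{definition}
A \emph{flag} is a chain of ideals $0=\g_0\subset\g_1\subset\dots\subset\g_n=\g$ with $\dim\g_i=i$; thus $[\g,\g_i]\subset\g_{i-1}$. The flag is \emph{commuting} if
\[[\g_i,\g_{n+1-i}]=0,\qquad i=1,\dots,n.\]
\end{definition}

\begin{lemma}\label{lemma:extend}
Let $\g_1\subset\dots\subset\g_l$ be abelian ideals with $\dim\g_i=i$. If $n\leq2l+1$ and $\codim C(\g_i)<i$ for all $i\leq l$, then this chain extends to a commuting flag.
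\end{lemma}

\begin{proof}
For $l<j\leq n$, set $\mc_j=C(\g_{\min(l,n+1-j)})$. These ideals contain $\g_l$, increase with $j$, and satisfy $\dim\mc_j\geq j$. We can therefore choose recursively ideals $\g_j$ of dimension $j$ with $\g_{j-1}\subset\g_j\subset\mc_j$.

Let $i\leq j$ and $i+j=n+1$. If $j\leq l$, then $[\g_i,\g_j]=0$ because $\g_l$ is abelian. If $i\leq l<j$, then $\g_j\subset\mc_j=C(\g_i)$. The only other possibility is $i=j=l+1$, and $\g_{l+1}$ is abelian because it is spanned by $\g_l$ and one element of $C(\g_l)$.
\end{proof}

\section{Adapted metrics}

Here we associate a family of Ricci-flat metrics to each commuting flag, and determine what happens if all of them are flat.

A \emph{metric} on $\g$ is a nondegenerate symmetric bilinear form, identified with a left-invariant metric on the corresponding Lie group. Its Levi-Civita connection is given by
\begin{equation}\label{eqn:koszul}
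2\la\nabla_xy,z\ra=\la[x,y],z\ra-\la[y,z],x\ra+\la[z,x],y\ra,
\end{equation}
and its curvature by $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. For $y\in\g$, define an endomorphism $P_y$ of $\g$ by $P_yx=\nabla_xy$. The following identities are well known (compare~\cite{BT}).

\begin{lemma}\label{lemma:ricci}
For any metric on $\g$ we have $\tr P_y=0$ and $\ric(y,y)=-\tr P_y^2$. In particular, the metric is Ricci-flat if every $P_y$ is nilpotent.
\end{lemma}

\begin{proof}
We have $P_y=\nabla_y-\ad y$, where $\nabla_y$ is skew-symmetric and $\ad y$ is nilpotent, so $\tr P_y=0$. The map $x\mapsto R(x,y)y$ equals
\[P_{\nabla_yy}-\nabla_y\circ P_y+P_y\circ\ad y=P_{\nabla_yy}+[P_y,\nabla_y]-P_y^2,\]
and $\ric(y,y)$ is its trace.
\end{proof}

We say that a metric is \emph{adapted} to a flag if $\g_i^\perp=\g_{n-i}$ for all $i$. Take a basis $e_1,\dots,e_n$ whose first $i$ elements span $\g_i$ for each $i$, with dual basis $e^1,\dots,e^n$, and write $\xi\odot\eta=\xi\otimes\eta+\eta\otimes\xi$. The adapted metrics are the nondegenerate elements of the vector space
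\[S=\Span\{e^i\odot e^j\mid i+j>n\}.\]
One of them is $\sum_ie^i\otimes e^{n+1-i}$, so they are dense in $S$.

\begin{proposition}\label{prop:ricciflat}
Every metric adapted to a commuting flag is Ricci-flat.
\end{proposition}

\begin{proof}
Let $x\in\g_i$, $y\in\g$ and $z\in\g_{n+1-i}$. Then
\[[x,y]\in\g_{i-1}=\g_{n+1-i}^\perp,\qquad [y,z]\in\g_{n-i}=\g_i^\perp,\qquad [z,x]=0,\]
so each term on the right of~\eqref{eqn:koszul} vanishes. Hence $P_y\g_i\subset\g_{n+1-i}^\perp=\g_{i-1}$, and Lemma~\ref{lemma:ricci} applies.
\end{proof}

To detect curvature, we pass to the degenerate elements of $S$.

\begin{lemma}\label{lemma:limit}
Let $b$ be a symmetric bilinear form on $\g$ with one-dimensional kernel $\R w$, and set $B(x,y)=b([w,x],y)+b(x,[w,y])$. If $b$ is a limit of flat metrics, then
\begin{equation}\label{eqn:B}
B(x,y)^2=B(x,x)B(y,y),\qquad x,y\in\g.
\end{equation}
\end{lemma}

\begin{proof}
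For any symmetric bilinear form $h$, let $\Gamma^h_{xy}\in\g^*$ map $z$ to one half of the right hand side of~\eqref{eqn:koszul}, computed with $h$. This covector is linear in $h$. When $h$ is a metric, $\Gamma^h_{xy}=h(\nabla_xy,\cdot)$, and the skew-symmetry of $\nabla_x,\nabla_y$ gives
\[h(R(x,y)y,x)=h^{-1}(\Gamma^h_{xy},\Gamma^h_{yx})-h^{-1}(\Gamma^h_{xx},\Gamma^h_{yy})-\Gamma^h_{[x,y]\,y}(x).\]
Multiply by $\det h$, taken in a fixed basis, and let $h$ tend to $b$ through flat metrics. The left hand side is zero and the last term tends to zero. Moreover, $(\det h)h^{-1}$ tends to the adjugate of $b$, which is a nonzero multiple of $w\otimes w$. Since $\Gamma^b_{xy}(w)=\frac12B(x,y)$, we obtain~\eqref{eqn:B}.
\end{proof}

\begin{proposition}\label{prop:nonflat}
Let $n\geq3$ and $m=\lceil n/2\rceil$. If all the metrics adapted to a given flag are flat, then
\[[\g,\g_m]\subset\g_1\qquad\text{and}\qquad\dim\mz\geq m-1.\]
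\end{proposition}

\begin{proof}
Let $w\in\g_m\smallsetminus\g_{m-1}$, and choose the basis so that $e_m=w$. The subspace $S_w\subset S$ of forms with $w$ in their kernel contains a form of rank $n-1$: take $\sum_{i<m}e^i\odot e^{n+1-i}$, and add $e^{m+1}\odot e^{m+1}$ if $n$ is even. Forms of rank $n-1$ are therefore dense in $S_w$. Each of them is a limit of adapted metrics, so it satisfies~\eqref{eqn:B}. By continuity, \eqref{eqn:B} holds for every $b\in S_w$.

Let $i<m$ and $j>n-i$. Then $j>m$, so $b=e^i\odot e^j$ lies in $S_w$. As $[w,\g]\subset\g_{m-1}$, we find $B=\xi_i\odot e^j$, where $\xi_i=e^i\circ\ad w$. Equation~\eqref{eqn:B} now reads
\[\bigl(\xi_i(x)e^j(y)-\xi_i(y)e^j(x)\bigr)^2=0,\]
so $\xi_i$ is a multiple of $e^j$. For $i=1$ we can take $j=n$. For $1<i<m$ we can take both $j=n$ and $j=n-1$, which forces $\xi_i=0$.

Thus $\ad w$ vanishes on $\g_{n-1}$ and takes values in $\g_1$. Endomorphisms with these two properties form a line. Since the admissible $w$ span $\g_m$, the linear map $\ad$ sends all of $\g_m$ into this line. Both claims follow.
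\end{proof}

\begin{example}
The six-dimensional nilpotent Lie algebra with nonzero brackets
\[[v_1,v_2]=v_4,\quad [v_1,v_4]=v_5,\quad [v_1,v_5]=[v_2,v_3]=[v_2,v_4]=v_6\]
has no nice basis, and is treated separately in~\cite{CBR}. The ordered basis $v_6,v_5,\dots,v_1$ defines a commuting flag, so all adapted metrics are Ricci-flat. The center is a line, so they are not all flat.
\end{example}

\section{Flags on Lie algebras with large center}

When the center is large, the lower half of a commuting flag can be placed almost entirely inside it.

\begin{proposition}\label{prop:center}
Let $\g$ be a nonabelian nilpotent Lie algebra such that
\[n\leq2\dim\mz+3.\]
Then $\g$ has a commuting flag, hence a Ricci-flat metric. If $n\geq5$, it has a nonflat Ricci-flat metric.
\end{proposition}

\begin{proof}
Set $s=\dim\mz$ and $m=\lceil n/2\rceil$. Choose $w\notin\mz$ with $[\g,w]\subset\mz$, and let $d=\dim[\g,w]$. Then $1\leq d\leq s$, and $d\leq n-s-1$ because $\ad w$ vanishes on $\mz\oplus\R w$. Hence $2d\leq n-1$, that is, $d\leq m-1$.

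Let $t=\min(s,m-1)$, so that $d\leq t$ and $n\leq2t+3$. Choose subspaces $\g_1\subset\dots\subset\g_t$ of $\mz$ with $\dim\g_i=i$ and $[\g,w]\subset\g_t$. If $t\geq2$, choose them so that $\g_1\neq[\g,w]$. Then $\g_{t+1}=\g_t\oplus\R w$ is an abelian ideal whose centralizer has codimension $d<t+1$. Lemma~\ref{lemma:extend}, with $l=t+1$, gives a commuting flag, and its adapted metrics are Ricci-flat by Proposition~\ref{prop:ricciflat}.

Suppose that $n\geq5$ and all these metrics are flat. By Proposition~\ref{prop:nonflat} we have $s\geq m-1$, so $t=m-1\geq2$ and $w\in\g_m$. The same proposition then gives $[\g,w]=\g_1$, contrary to our choice.
\end{proof}

The Lie algebra attached to a finite simple graph $(V,E)$ has basis $V\cup E$. The bracket of two adjacent vertices is, up to sign, the edge joining them, and all other brackets of basis elements are zero~\cite{DM}.

\begin{corollary}\label{cor:graphs}
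Every Lie algebra attached to a graph has a Ricci-flat metric. If it is nonabelian and has dimension $\geq5$, the metric can be chosen to be nonflat.
\end{corollary}

\begin{proof}
A single vertex gives the Lie algebra $\R$. For any other connected graph, $\dim\mz\geq|E|\geq|V|-1$, so $n\leq2\dim\mz+1$ and Proposition~\ref{prop:center} applies. In general, $\g$ is the direct sum of the Lie algebras attached to the components, and we take an orthogonal sum of Ricci-flat metrics.

For the second claim it suffices to find one nonflat summand. A component with at least three vertices has a Lie algebra of dimension $\geq5$, which provides one. If there is no such component, $\g$ is a sum of copies of $\mh_3$ and $\R$. It then has a summand $\mh_3\oplus\mh_3$ or $\mh_3\oplus\R^2$, and Proposition~\ref{prop:center} applies to both.
\end{proof}

\section{Ricci-flat metrics in dimension at most seven}

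In dimension $\leq7$, Proposition~\ref{prop:center} gives a Ricci-flat metric unless $n\in\{6,7\}$ and the center is a line. We first deal with the one situation in which Lemma~\ref{lemma:extend} will not be available.

\begin{lemma}\label{lemma:triangular}
Let $n\in\{6,7\}$, and suppose that $\g$ has an abelian ideal $\ma$ of dimension $3$ whose centralizer $\mc$ has codimension $3$. Then $\g$ has a nonflat Ricci-flat metric.
\end{lemma}

\begin{proof}
In a suitable basis $e_1,e_2,e_3$ of $\ma$, the quotient $\g/\mc$ acts faithfully by strictly upper triangular matrices. For dimension reasons, every such matrix occurs. So there are $p,q\in\g$ such that, with $r=[q,p]$, the only nonzero brackets of $p,q,r$ with $e_1,e_2,e_3$ are
\[[p,e_3]=e_2,\qquad[q,e_2]=e_1,\qquad[r,e_3]=e_1.\]
If $n=6$, these six vectors form a basis of $\g$; if $n=7$, we complete them with some $e_4\in\mc\smallsetminus\ma$. Define a metric whose nonzero products on this basis are
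\[\la p,e_1\ra=\la r,e_2\ra=\la q,e_3\ra=1,\qquad\text{and }\la e_4,e_4\ra=1\text{ if }n=7.\]
Write $x_i=\la x,e_i\ra$ for $i=1,2,3$, and let $\equiv$ denote congruence modulo $\mc=\ma^\perp$. Then $x\equiv x_1p+x_2r+x_3q$, and
\begin{gather*}
[x,e_1]=0,\qquad[x,e_2]=x_3e_1,\qquad[x,e_3]=x_1e_2+x_2e_1,\\
[x,y]\equiv(x_3y_1-x_1y_3)\,r.
\end{gather*}
Taking $z=e_1,e_2,e_3$ in~\eqref{eqn:koszul}, we obtain
\begin{equation}\label{eqn:nabla}
\nabla_xy\equiv-x_1y_3\,r-(x_1y_2+x_2y_1)\,q.
\end{equation}
Hence $P_y$ preserves $\mc$, and on $\g/\mc$ it is strictly triangular in the basis $p,r,q$.

Since $\nabla_y$ is skew-symmetric, \eqref{eqn:nabla} also gives
\[\nabla_ye_1=0,\qquad\nabla_ye_2=y_1e_3,\qquad\nabla_ye_3=y_1e_2+y_2e_1.\]
Subtracting $[y,e_i]$, we find $P_ye_1=P_ye_3=0$ and $P_ye_2=y_1e_3-y_3e_1$. So $P_y$ preserves $\ma$ and is nilpotent on it. Finally, $\dim\mc/\ma\leq1$ and $\tr P_y=0$, so $P_y$ induces zero on $\mc/\ma$. Therefore $P_y$ is nilpotent, and the metric is Ricci-flat by Lemma~\ref{lemma:ricci}.

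By~\eqref{eqn:nabla}, $\nabla_p$ preserves $\mc$ and $\nabla_q$ takes values in $\mc$. Consequently $R(p,q)p\equiv\nabla_rp\equiv-q$, and the metric is not flat.
\end{proof}

\begin{theorem}\label{thm:main}
Every nilpotent Lie algebra $\g$ of dimension $\leq7$ has a Ricci-flat metric. The metric can be chosen to be nonflat unless $\g$ is abelian or isomorphic to $\mh_3$ or $\mh_3\oplus\R$.
\end{theorem}

\begin{proof}
All metrics on an abelian Lie algebra are flat, so let $\g$ be nonabelian.

Suppose that $n\geq5$. By Proposition~\ref{prop:center}, we may assume that $n\in\{6,7\}$ and $\dim\mz=1$. Choose ideals $\g_1\subset\g_2$ of dimensions $1$ and $2$. They are abelian, and $\g$ acts on them by strictly triangular matrices, so $C(\g_1)=\g$ and $\codim C(\g_2)\leq1$. Choose a three-dimensional ideal $\g_3$ between $\g_2$ and $C(\g_2)$. It is abelian, and $\codim C(\g_3)\leq3$, again by triangularity. If equality holds, we apply Lemma~\ref{lemma:triangular}. Otherwise, Lemma~\ref{lemma:extend} with $l=3$ gives a commuting flag. Its adapted metrics are Ricci-flat by Proposition~\ref{prop:ricciflat}, and they are not all flat by Proposition~\ref{prop:nonflat}, because $\dim\mz=1<\lceil n/2\rceil-1$.

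Suppose now that $n\in\{3,4\}$. Proposition~\ref{prop:center} gives a commuting flag and a Ricci-flat metric, so only the claim about nonflatness remains. The ideal $\g_{n-1}$ is abelian, since $[\g_2,\g_{n-1}]=0$ and $\dim\g_{n-1}\leq3$. Take $x\notin\g_{n-1}$ and let $D$ be the restriction of $\ad x$ to $\g_{n-1}$. If $D$ has rank one, $\g$ is $\mh_3$ or $\mh_3\oplus\R$. Otherwise $n=4$, and $\g_3$ has a basis with $De_3=e_2$, $De_2=e_1$, $De_1=0$. Take the metric with nonzero products
\[\la x,x\ra=\la e_1,e_3\ra=\la e_2,e_2\ra=1.\]
Then $D$ is self-adjoint, and~\eqref{eqn:koszul} gives
\[\nabla_x=0,\qquad\nabla_ux=-Du,\qquad\nabla_uv=\la Du,v\ra x,\qquad u,v\in\g_3.\]
Thus $P_{\lambda x+v}$ annihilates $x$ and induces $-\lambda D$ on $\g/\R x$, so it is nilpotent. The metric is Ricci-flat by Lemma~\ref{lemma:ricci}, and $R(x,e_3)x=-\nabla_{e_2}x=e_1\neq0$.
\end{proof}

\begin{remark}
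The exceptions cannot be removed: on $\mh_3$ and $\mh_3\oplus\R$ every Ricci-flat metric is flat. See~\cite[Section 5]{CBR} and the references given there.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AK}
D.~V. Alekseevsky and B.~N. Kimel'fel'd.
\newblock Structure of homogeneous Riemannian spaces with zero Ricci curvature.
\newblock {\em Funkcional. Anal. i Prilo\v zen.}, 9(2):5--11, 1975.

\bibitem{BT}
M.~Boucetta and O.~Tibssirte.
\newblock On Einstein Lorentzian nilpotent Lie groups.
\newblock arXiv:1910.12907.

\bibitem{Conti}
D.~Conti.
\newblock The Ricci-flatness that lurks in weight.
\newblock arXiv:2403.00697.

\bibitem{CBR}
D.~Conti, V.~del Barco, and F.~A. Rossi.
\newblock Diagram involutions and homogeneous Ricci-flat metrics.
\newblock {\em Manuscripta Math.}, 165(3--4):381--413, 2021. arXiv:1908.05975.

\bibitem{DM}
S.~G. Dani and M.~G. Mainkar.
\newblock Anosov automorphisms on compact nilmanifolds associated with graphs.
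\newblock {\em Trans. Amer. Math. Soc.}, 357(6):2235--2251, 2005.

\bibitem{Milnor}
J.~Milnor.
\newblock Curvatures of left invariant metrics on Lie groups.
\newblock {\em Adv. Math.}, 21(3):293--329, 1976.

\end{thebibliography}

\end{document}
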